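\documentclass[12pt]{amsart}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{amssymb}

\newcommand{\ot}{\otimes}
\newcommand{\ii}{\underline{\mathbf{i}}}
\newcommand{\jj}{\underline{\mathbf{j}}}
\newcommand{\kk}{\underline{\mathbf{k}}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mHC}{\mathcal{HC}}
\newcommand{\mTLC}{\mathcal{TLC}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Dsg}{D_{\mathrm{sg}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\grk}{grk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Sing}{SS}
\newcommand{\sHom}{\underline{\Hom}}
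\newcommand{\sExt}{\underline{\Ext}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{claim}[prop]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{notation}[prop]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\title{Quotients of the Soergel Category via Singularity Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elias categorified the Temperley-Lieb algebra by a quotient of the category of Soergel bimodules, and asked how to describe this quotient using coherent sheaves. We answer this question by embedding it, fully and faithfully, in the singularity category of a complete intersection. The same is done for the $\mathfrak{sl}_N$ quotient for every $N$, over the integers and over any field. It follows that all morphism spaces in these quotients are Cohen-Macaulay modules on a subspace arrangement, and we find their graded ranks. We also show that the coherent singular support of an indecomposable Soergel bimodule is a Lagrangian variety which records exactly its two-sided cell.
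\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A category given by generators and relations is easy to map out of and hard to see into. To decide whether a morphism vanishes, or to find the size of a morphism space, one wants a model: a fully faithful functor to a category where other tools are available. For the Hecke algebra of $S_n$ the model came first. It is Soergel's category $\mHC$ of bimodules over $R=\Bbbk[x_1,\ldots,x_n]$ \cite{Soe}, which Elias and Khovanov later presented by planar diagrams \cite{EKh}.

The Hecke algebra acts on the $n$th tensor power of the vector representation of quantum $\mathfrak{sl}_N$, and for $N<n$ this action has a kernel. Correspondingly there is a quotient $\mHC^N$ of $\mHC$, in which one kills the bimodules attached to the longest elements of the parabolic subgroups $S_{N+1}$. For $N=2$ this is the Temperley-Lieb categorification $\mTLC$ of Elias \cite{El}. By a graphical analysis, Elias found that its morphism spaces live on a union $Z$ of lines in the reflection representation. He asked whether $\mTLC$ can be described by coherent sheaves on $Z\times Z$, or by their derived category, and he observed that the obvious attempt loses some of the generating morphisms \cite[Section 3.7]{El}.

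The point of this paper is that $Z$ should be regarded as a \emph{critical locus}. Let $e_j$ be the elementary symmetric polynomials. The map $(e_1,\ldots,e_{N+1})$ fails to be smooth exactly on the arrangement $Z_N$ of points with at most $N$ distinct coordinates. Hence the singularities of the complete intersection
\[ A_N = R\ot_{\Bbbk[e_1,\ldots,e_{N+1}]}R \]
lie inside $Z_N\times Z_N$. Every Soergel bimodule is an $A_N$-module, so it defines an object of the singularity category $\Dsg(A_N)$, the bounded derived category modulo perfect complexes. We show that this is a model for $\mHC^N$. Here $1\le N<n$, and $\Bbbk$ is either $\Z$ or an arbitrary field.

As in \cite{EKh,El}, adjunction reduces everything to the Bott-Samelson bimodules $B_{\ii}$ of increasing sequences $\ii$. For these, $\Hom(B_{\ii},R)$ is freely generated over $R$ by the multiplication map $\mu_{\ii}$. Set $v_k=(1,x_k,\ldots,x_k^N)$, and let $D_{\ii}\subset R$ be the ideal generated by the determinants of all choices of $N+1$ vectors from the list
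\begin{equation}\label{vectors}
v_k \quad (1\le k\le n), \qquad \frac{v_i-v_{i+1}}{x_i-x_{i+1}} \quad (i\in\ii).
\end{equation}
The work lies in the following statement.

\begin{lemma}\label{mainlemma}
Let $\ii$ be increasing. In each of the categories $\mHC^N$ and $\Dsg(A_N)$, the $R$-module of morphisms $B_{\ii}\to R$ is generated by $\mu_{\ii}$, and its annihilator is $D_{\ii}$.
\end{lemma}

From it we deduce our main result.

\begin{thm}\label{maintheorem}
The natural functor $\mHC\to\Dsg(A_N)$ induces a fully faithful functor
\[ \Phi\colon \mHC^N\longrightarrow\Dsg(A_N), \]
which commutes with tensoring by Soergel bimodules on either side. In particular, $\mTLC$ is a full subcategory of the singularity category of a complete intersection whose singular locus lies in $Z\times Z$.
\end{thm}

One has to leave the category of bimodules over $\Bbbk[Z_N]$ with its tensor product, which contains no such model (Proposition \ref{nogo}). The lemma also determines all morphism spaces. Let $\langle\,\cdot\,\rangle_m$ be the $\mathfrak{sl}_m$ trace on the Hecke algebra, and let $\omega$ be the anti-involution fixing the generators $b_i$ (see Section \ref{subsec-hecke}).

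\begin{thm}\label{homtheorem}
The endomorphism ring of the monoidal identity of $\mHC^N$ is the reduced coordinate ring $\Bbbk[Z_N]$. Every nonzero morphism space is a maximal Cohen-Macaulay $\Bbbk[Z_N]$-module on either side, and is free over $\Bbbk$. For arbitrary sequences $\ii$ and $\jj$, the graded rank of $\Hom_{\mHC^N}(B_{\ii},B_{\jj})$ is $\varepsilon_N(\omega(b_{\jj})b_{\ii})$, where
\begin{equation}\label{epsN}
\varepsilon_N(h)=\sum_{m=1}^{N}\frac{t^{n(m-1)}\,\langle h\rangle_m}{\prod_{0\le j\le N,\ j\ne m}\bigl(1-t^{2(m-j)}\bigr)}.
\end{equation}
\end{thm}

When $N=2$, formula (\ref{epsN}) is the main calculation of \cite{El}, of which we thus obtain a short proof valid over $\Z$.

The quotients $\mHC^N$ distinguish two-sided cells only by their number of rows. A finer invariant of the singularity category separates all of them. Take $\Bbbk=\C$ and $N=n-1$, and let $Y$ be the space of monic polynomials of degree $n$. A module $M$ over $A_{n-1}$ has a singular support $\Sing(M)\subset T^*Y$. For a partition $\nu$ of $n$, let $\Lambda_\nu$ be the closure of the conormal bundle to the locus of polynomials with root multiplicities $\nu$.

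\begin{thm}\label{celltheorem}
Let $B_w$ be the indecomposable Soergel bimodule of $w\in S_n$, and let $\sh(w)$ be the Robinson-Schensted shape of $w$. Then
\[ \Sing(B_w)=\bigcup_{\nu\,\trianglelefteq\,\sh(w)}\Lambda_\nu, \]
where $\trianglelefteq$ is the dominance order. Thus inclusion of singular supports is the two-sided Kazhdan-Lusztig preorder, with the identity element having the largest support.
\end{thm}

Two earlier works are closest to ours. Gobet \cite{Go} realized the Temperley-Lieb algebra by bimodules over $\Bbbk[Z]$, using a product different from the tensor product. Becker \cite{Be} sent Soergel bimodules to the singularity category of the hypersurface $\sum x_k^{N+1}=\sum y_k^{N+1}$. He identified their images with the matrix factorizations of Khovanov and Rozansky \cite{KR}, and showed that $B_w$ is killed when $\sh(w)$ has more than $N$ rows. So the idea of passing from Soergel bimodules to a singularity category is already in \cite{Be}. That functor is not faithful on $\mHC^N$, since it kills $x_k^N$. Our functor can be thought of as using all potentials of degree at most $N+1$ at once (Section \ref{subsec-weyl}). Related functors to foam categories are due to Vaz and to Mackaay and Vaz \cite{Va,MV}.

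Theorem \ref{celltheorem} is a coherent counterpart of the classical relation between cells and characteristic varieties of $D$-modules \cite{BB}. It is also in the spirit of the links between Soergel bimodules and Hilbert schemes in \cite{GNR,OR}, as $T^*Y$ is an open subset of the Hilbert scheme of $n$ points in the plane. We use none of these results.

Section \ref{sec-prelim} recalls Soergel bimodules and the commutative algebra we need. Section \ref{sec-main} constructs $\Phi$ and derives Theorems \ref{maintheorem} and \ref{homtheorem} from Lemma \ref{mainlemma}. One containment in the lemma is proved in Section \ref{subsec-minors}, and the rest is left to Section \ref{subsec-proof}. Section \ref{sec-cells} treats cells. No diagrammatics are required, and \cite{El} is used only to identify $\mTLC$ with our quotient.

\section{Preliminaries}\label{sec-prelim}

\begin{notation}
Let $\Bbbk$ be $\Z$ or a field. Fix $1\le N<n$, and put
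\[ c=N+1,\qquad r=n-c. \]
The group $W=S_n$ acts on $R=\Bbbk[x_1,\ldots,x_n]$, where $\deg x_k=2$. (Our $n$ is $n+1$ in \cite{El}.) An \emph{index} is an element $i\in\{1,\ldots,n-1\}$, and we write $s_i=(i,i+1)$ and $f_i=x_i-x_{i+1}$. We view $R$-bimodules as modules over $P=\Bbbk[x_1,\ldots,x_n,y_1,\ldots,y_n]$, with the $y_k$ acting on the right. Finally $[m]=(t^m-t^{-m})/(t-t^{-1})$.
\end{notation}

\begin{notation}
A set $J$ of indices generates a subgroup $W_J$, with invariant ring $R^J$. The \emph{blocks} of $J$ are the orbits of $W_J$ on $\{1,\ldots,n\}$, singletons included. For $S\subset\{1,\ldots,n\}$ let $\Delta(S)=\prod_{a<b\in S}(x_a-x_b)$, and let $\Delta_J$ be the product of $\Delta(\beta)$ over the blocks $\beta$ of $J$. For $J'\subset J$ we have the Demazure operator
\[ \partial^J_{J'}\colon R^{J'}\to R^J,\qquad g\mapsto\sum_{w\in W_J/W_{J'}}w\Bigl(g\,\frac{\Delta_{J'}}{\Delta_J}\Bigr). \]
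We abbreviate $\partial^J_{\emptyset}$ to $\partial_J$. The ring $R$ is a free Frobenius extension of $R^J$ with trace $\partial_J$. In particular $\partial_J$ is surjective.
\end{notation}

\subsection{Soergel bimodules and their quotients}\label{subsec-hecke}

Let $C_J=R\ot_{R^J}R$, with multiplication map $\mu_J\colon C_J\to R$. Let $B_i$ be $C_{\{i\}}$, shifted so that $1\ot1$ has degree $-1$. For a sequence $\ii=i_1\ldots i_d$ put $B_{\ii}=B_{i_1}\ot\cdots\ot B_{i_d}$, where unadorned tensor products are over $R$. The multiplication map $\mu_{\ii}\colon B_{\ii}\to R$ has degree $d$. We call $\ii$ \emph{increasing} if $i_1<\cdots<i_d$; this includes the empty sequence.

The objects of $\mHC$ are the graded summands of finite sums of shifts of the $B_{\ii}$. We allow bimodule maps of all degrees, so that Hom spaces are graded. The following standard facts hold over $\Z$ (see \cite{EKh,EKr}). Tensoring with $B_i$ on either side is self-biadjoint, and
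\begin{equation}\label{isos}
\begin{aligned}
B_i\ot B_i&\cong B_i\{1\}\oplus B_i\{-1\},\\
B_i\ot B_j&\cong B_j\ot B_i &&\text{for } |i-j|\ge2,\\
(B_i\ot B_j\ot B_i)\oplus B_j&\cong (B_j\ot B_i\ot B_j)\oplus B_i &&\text{for } |i-j|=1.
\end{aligned}
\end{equation}
Each $C_J$ lies in $\mHC$. Indeed, let $i_1\ldots i_d$ be a reduced word for the longest element of $W_J$, and let $\{p_k\},\{p_k^*\}$ be dual bases of $R$ over $R^J$. The map $1\ot1\mapsto1\ot\cdots\ot1$ is split by
\[ g_0\ot\cdots\ot g_d\mapsto\sum_k p_k\ot\partial_{i_d}\bigl(\cdots\partial_{i_2}(\partial_{i_1}(p_k^*g_0)g_1)\cdots\bigr)g_d. \]

\begin{defn}
Let $\mI_N$ be the ideal spanned by morphisms which factor through an object $M\ot C_J\ot M'$, where $M,M'\in\mHC$ and $J$ consists of $N$ consecutive indices. Put $\mHC^N=\mHC/\mI_N$.
\end{defn}

The Hecke algebra $\mH$ is the $\Z[t,t^{-1}]$-algebra with generators $b_i$ and with the relations obtained by decategorifying (\ref{isos}). We write $b_{\ii}$ for monomials, and $\omega$ for the anti-involution which fixes each $b_i$ and inverts $t$. The algebra $\mH$ acts on the $n$th tensor power of the vector representation of quantum $\mathfrak{gl}_m$, with $b_i$ acting as $[2]$ times the projection to the exterior square. The quantum trace of this action is a trace $\langle\,\cdot\,\rangle_m$ on $\mH$, a specialization of the trace in \cite{Jo}. It satisfies
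\begin{equation}\label{moy}
\langle b_{\ii}\rangle_m=[m]^{n-d}[m-1]^d\qquad\text{for $\ii$ increasing of length $d$.}
\end{equation}

\subsection{Singularity categories}

Let $A$ be a commutative Gorenstein ring of finite Krull dimension. Its singularity category is the Verdier quotient $\Dsg(A)=D^b(\operatorname{mod}A)/\operatorname{Perf}(A)$. We write $\sHom(M,M')$ for its morphisms, and $\sExt^i(M,M')=\sHom(M,M'[i])$. Put $M^*=\RHom_A(M,A)$. Buchweitz \cite[Chapter 6]{Bu} shows that for finitely generated modules there is a natural long exact sequence
\begin{equation}\label{buch}
\begin{aligned}
\cdots\to H^i(M^*\ot^L_AM')\to\Ext^i_A(M,M')&\to\sExt^i(M,M')\\
&\to H^{i+1}(M^*\ot^L_AM')\to\cdots.
\end{aligned}
\end{equation}
It arises by applying $\Hom_A(-,M')$ to a complete resolution of $M$, formed as the cone of a map from a free resolution of $M$ to the dual of a free resolution of $M^*$. When $A$, $M$ and $M'$ are graded we use graded resolutions, and then (\ref{buch}) is a sequence of graded modules.

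\subsection{Aside on free resolutions}

We will use four classical facts.

\begin{enumerate}
\item[(F1)] If $n$ homogeneous elements of positive degree in $P$ have a quotient which is finite over $\Bbbk[x_1,\ldots,x_n]$, then they form a regular sequence in any order. This is because $P$ is Cohen-Macaulay and the ideal has height $n$.

\item[(F2)] (Tate \cite[Theorem 4]{Ta}.) Let $\varphi_1,\ldots,\varphi_c$ and $g_1,\ldots,g_n$ be regular sequences in $P$, with $\varphi_j=\sum_i\gamma_{ji}g_i$. Then $P/(g)$ has a free resolution over $P/(\varphi)$ obtained by adjoining exterior variables $\xi_i$ in homological degree $1$ and divided power variables $\tau_j$ in homological degree $2$, with $d\xi_i=g_i$ and $d\tau_j=\sum_i\gamma_{ji}\xi_i$.

\item[(F3)] (Acyclicity lemma \cite{PS}.) Over a local ring of depth at least $m$, let $0\to F_m\to\cdots\to F_0$ be a complex of finite free modules whose homology in positive degrees has finite length. Then this homology is zero.

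\item[(F4)] (Eagon-Northcott, see \cite[Theorem A2.10]{Ei2}.) Suppose the ideal $D$ of maximal minors of a $c\times n$ matrix over $R$ has height at least $r+1$; we allow $D=R$. Then $R/D$ has a free resolution with terms $R$ and $\Lambda^{c+k}(R^n)\ot\Gamma^k(R^c)$, the latter in homological degree $k+1$, for $0\le k\le r$. Here $\Gamma^k$ is the divided power.
\end{enumerate}

\section{The Embedding of $\mHC^N$}\label{sec-main}

Put $\varphi_j=e_j(x)-e_j(y)$, so that $A=A_N=P/(\varphi_1,\ldots,\varphi_c)$. By (F1) the sequence $\varphi_1,\ldots,\varphi_n$ is regular, so $A$ is Gorenstein. Symmetric polynomials act in the same way on both sides of a Soergel bimodule, so $\mHC$ is a full subcategory of $A$-modules.

\subsection{A first example}

Let $n=2$ and $N=1$. Then $A=\Bbbk[x_1,x_2,y_1]/(uh)$ with $u=x_1-y_1$ and $h=x_2-y_1$. The bimodule $B_1$ is free over $A$, so it dies in $\Dsg(A)$. The bimodule $R=A/u$ has a periodic resolution whose differentials are $u$ and $h$. Hence
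\[ \sHom(R,R)=A/(u,h)=R/(x_1-x_2). \]
This is also what remains of $\End(R)=R$ after one kills the maps which factor through $B_1$.

In general, the role of $x_1-x_2$ is played by the minors of a Jacobian matrix. We have
\begin{equation}\label{gradient}
\frac{\partial e_j}{\partial x_k}=\sum_{l=0}^{j-1}(-x_k)^l\,e_{j-1-l}.
\end{equation}
Thus the column $(\partial e_j/\partial x_k)_{1\le j\le c}$ equals $Uv_k$, where $U$ is a triangular matrix with diagonal entries $\pm1$ which does not depend on $k$. The maximal minors of the Jacobian are therefore the Vandermonde determinants $\pm\Delta(S)$ with $|S|=c$. They generate $D_\emptyset$, and their zero set is $Z_N$. This is a union of linear subspaces of codimension $n-N=r+1$, one for each partition of $\{1,\ldots,n\}$ into $N$ parts. Two things follow. First, $\Spec A$ is smooth over $\Bbbk$ outside $Z_N\times Z_N$. Second, since $D_{\ii}\supset D_\emptyset$,
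\begin{equation}\label{height}
\text{every prime containing $D_{\ii}$ has height at least $r+1$.}
\end{equation}

\subsection{Definition of the functor}

The functor $B_i\ot-$ is $R\ot_{R^{s_i}}-$ up to shift. It is an exact endofunctor of $A$-modules. It takes $A$ to a free module of rank two, because $e_1,\ldots,e_c$ lie in $R^{s_i}$ and $R$ is free of rank two over $R^{s_i}$. So it preserves perfect complexes and descends to $\Dsg(A)$, together with the units and counits of its self-adjunction. The same holds for $-\ot B_i$. Taking sums and summands, $\mHC$ acts on $\Dsg(A)$ from both sides.

\begin{claim}
If $J$ consists of $N$ consecutive indices, then $C_J$ is perfect over $A$.
\end{claim}

\begin{proof}
Let $\beta$ be the block of size $c$. The equations of $A$ say that
\[ \textstyle\prod_k(1+x_kz)\equiv\prod_k(1+y_kz)\pmod{z^{c+1}}. \]
If we also impose $x_k=y_k$ for $k\notin\beta$, the corresponding factors are equal units and cancel. What remains says that $e_j(x_\beta)=e_j(y_\beta)$ for all $j\le c$. Hence $C_J=A/(x_k-y_k: k\notin\beta)$. By (F1) these $r$ elements form a regular sequence in $A$, and their Koszul complex resolves $C_J$.
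\end{proof}

Every object $M\ot C_J\ot M'$ in the definition of $\mI_N$ is therefore perfect. So $\mHC\to\Dsg(A)$ kills $\mI_N$, and induces a functor $\Phi\colon\mHC^N\to\Dsg(A)$ which commutes with both actions of $\mHC$.

\subsection{Using adjunction}\label{subsec-adjunction}

In both $\mHC^N$ and $\Dsg(A)$ adjunction gives $R^W$-linear isomorphisms
\begin{equation}\label{rotate}
\Hom(B_i\ot M,R)\cong\Hom(M,B_i)\cong\Hom(M\ot B_i,R)
\end{equation}
and
\begin{equation}\label{bend}
\Hom(M,B_{j_1}\ot\cdots\ot B_{j_d})\cong\Hom(B_{j_d}\ot\cdots\ot B_{j_1}\ot M,R).
\end{equation}
They are built by tensoring with the $B_i$ and composing with units and counits, so $\Phi$ intertwines them. We combine this with a familiar reduction (compare \cite{Jo,El}).

\begin{lemma}\label{words}
Using cyclic rotations and braid moves (commutations included), any sequence of indices can be turned either into an increasing sequence or into one with two equal consecutive entries.
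\end{lemma}

\begin{proof}
Suppose the sequence is $\jj\,\kk$, where the entries of $\jj$ are at most $m$, and $\kk$ is increasing with entries greater than $m$. We start with $m=n-1$ and are finished when $m=0$. If $\jj$ is not reduced, braid moves produce two equal consecutive entries. If it is reduced, braid moves arrange that $m$ occurs at most once in $\jj$. If $m$ does not occur, we may lower $m$. Otherwise $\jj=\jj'\,m\,\jj''$. Commute $\jj''$ past $\kk$ and rotate it to the front. This gives $(\jj''\jj')(m\,\kk)$, and again we may lower $m$.
\end{proof}

\begin{cor}\label{reduction}
Let $\mathcal{G}$ be a class of objects of $\mHC$ closed under isomorphisms, shifts, sums and summands, such that $B_i\ot M\in\mathcal{G}$ if and only if $M\ot B_i\in\mathcal{G}$. If $\mathcal{G}$ contains $B_{\ii}$ for all increasing $\ii$, then it contains every object. Similarly, a trace on $\mH$ is determined by its values on increasing monomials.
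\end{cor}

\begin{proof}
We show that $B_{\ii}\in\mathcal{G}$ by induction on the length of $\ii$. By (\ref{isos}) and the inductive hypothesis, the moves of Lemma \ref{words} do not affect membership in $\mathcal{G}$, and sequences with two equal consecutive entries give objects of $\mathcal{G}$. The same induction shows that a trace which vanishes on increasing monomials is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem}, given Lemma \ref{mainlemma}]
Let $\mathcal{G}$ be the class of $M$ for which $\Phi$ is bijective on morphisms $M\to R$. By (\ref{rotate}) and Lemma \ref{mainlemma}, Corollary \ref{reduction} applies to $\mathcal{G}$. By (\ref{bend}), $\Phi$ is then bijective on morphisms $M\to B_{\jj}$, and hence on all morphisms. The statement about $\mTLC$ is made precise in Corollary \ref{tlc}.
\end{proof}

\subsection{Minors in the ideal}\label{subsec-minors}

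Fix an increasing sequence $\ii$. For $1\le i\le n$ put
\[ u_i=\sum_{k\le i}(x_k-y_k),\qquad h_i=\begin{cases}x_{i+1}-y_i& i\in\ii,\\ 1& i\notin\ii,\end{cases}\qquad g_i=u_ih_i. \]

\begin{claim}\label{presentation}
Up to shift, $B_{\ii}\cong P/(g_1,\ldots,g_n)$, and the $g_i$ form a regular sequence.
\end{claim}

\begin{proof}
Write $B_{\ii}$ as a product of $n-1$ factors, the $i$th being $B_i$ if $i\in\ii$ and $R$ otherwise. The $i$th factor commutes with all variables except the $i$th and $(i+1)$st. So the $k$th variable equals $x_k$ to the left of factor $k-1$, and equals $y_k$ to the right of factor $k$. Call it $z_k$ in between, with $z_1=x_1$ and $z_n=y_n$. The remaining relations of the $i$th factor are
\[ z_i+x_{i+1}=y_i+z_{i+1},\qquad (z_i-y_i)h_i=0. \]
The linear relations say that $z_i-y_i=u_i$ for all $i\le n$. Eliminating the $z_i$ gives the presentation. Regularity follows from (F1).
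\end{proof}

In particular $\Hom_{\mHC}(B_{\ii},R)$ is freely generated by $\mu_{\ii}$. Define ideals of $R$ by
\[ I_{\ii}=\{g: g\mu_{\ii}\in\mI_N\},\qquad K_J=\{g: g\mu_J\in\mI_N\}. \]

\begin{prop}\label{containment}
$D_{\ii}\subset I_{\ii}$.
\end{prop}

By definition $K_J=R$ when $J$ consists of $N$ consecutive indices. We reach all the minors from this using three operations.

\begin{lemma}\label{moves}
Let $J'\subset J$ be sets of indices.
\begin{enumerate}
\item[(a)] $(\Delta_J/\Delta_{J'})K_J\subset K_{J'}$.
\item[(b)] If every index of $J$ occurs in $\ii$, then $(\Delta_J/\prod_{i\in J}f_i)K_J\subset I_{\ii}$.
\item[(c)] If $g\in K_{J'}\cap R^{J'}$, then $\partial^J_{J'}(g)\,\mathrm{id}_{C_J}\in\mI_N$. In particular $\partial^J_{J'}(g)\in K_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a column $a$ of $n$ elements of $P$ which vanish when $y=x$, put $\Jac(a)=\det(\partial a_k/\partial x_l)|_{y=x}$. Suppose that $a$ and $b$ are two such columns, and that $a=\Theta b$ for a matrix $\Theta$ over $P$. By Cramer's rule, multiplication by $\det\Theta$ is a well-defined map $P/(b)\to P/(a)$. Differentiating gives $\Jac(a)=(\det\Theta)|_{y=x}\Jac(b)$. So this map, followed by multiplication $P/(a)\to R$, is $\Jac(a)/\Jac(b)$ times multiplication $P/(b)\to R$.

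The bimodule $C_J$ has the $n$ equations $e_j(x_\beta)-e_j(y_\beta)$, where $\beta$ is a block and $1\le j\le|\beta|$. Their Jacobian is $\pm\Delta_J$, and they hold in $C_{J'}$. Thus $(\Delta_J/\Delta_{J'})\mu_{J'}$ factors through $\mu_J$, which proves (a).

Let $\jj$ list $J$ in increasing order. The equations of $C_J$ hold in $B_{\jj}$, and the equations of Claim \ref{presentation} for $B_{\jj}$ have Jacobian $\pm\prod_{i\in J}f_i$. So $(\Delta_J/\prod_{i\in J}f_i)\mu_{\jj}$ factors through $\mu_J$. Since $\mu_{\ii}$ factors through $\mu_{\jj}$, this proves (b).

For (c), choose $p\in R$ with $\partial_{J'}(p)=1$, and consider the bimodule maps
\[ C_J\longrightarrow C_J\ot C_{J'}\ot C_J\xrightarrow{\ \mathrm{id}\ot g\mu_{J'}\ot\mathrm{id}\ }C_J\ot C_J\longrightarrow C_J. \]
The second term is $R\ot_{R^J}R\ot_{R^{J'}}R\ot_{R^J}R$, and the first map sends $1\ot1$ to $1\ot p\ot1\ot1$. The last map applies $\partial_J$ to the middle factor of $R\ot_{R^J}R\ot_{R^J}R$. The composite lies in $\mI_N$, and it is multiplication by $\partial_J(pg)=\partial^J_{J'}(g)$.
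\end{proof}

\begin{claim}\label{slide}
Let $S$ be a union of blocks of $J$ with $|S|=c$, containing every block of size greater than one. Then $\Delta(S)/\Delta_J\in K_J$.
\end{claim}

\begin{proof}
If $S=\{1,\ldots,c\}$, apply Lemma \ref{moves}(a) to $J\subset\{1,\ldots,N\}$. Any other pair $(S,J)$ is reached from such a pair by repeatedly sliding a block one step to the right. So assume the claim for $(S,J)$, and let $\beta=\{a,\ldots,b\}\subset S$ be a block with $b<n$ and $b+1\notin S$. Let $(S',J')$ be obtained by replacing $\beta$ with $\beta'=\{a+1,\ldots,b+1\}$.

Put $g=\Delta(S)/\Delta_J\in R^J$ and $\gamma=\{a,\ldots,b+1\}$. For $j\in\gamma$ let $g^{(j)}=w(g)$, where $w$ is any permutation of $\gamma$ with $w(b+1)=j$. Then $g^{(a)}=\Delta(S')/\Delta_{J'}$, and we must show that it lies in $K_{J'}$.

Apply (c) to $g$ for the inclusion $J\subset J\cup\{b\}$, and then (a) for $J'\subset J\cup\{b\}$. This shows that $K_{J'}$ contains
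\[ \prod_{k\in\beta'}(x_a-x_k)\sum_{j\in\gamma}\frac{g^{(j)}}{\prod_{k\in\gamma\setminus j}(x_j-x_k)}
\;=\;g^{(a)}-\sum_{j\in\beta'}g^{(j)}\prod_{k\in\beta'\setminus j}\frac{x_a-x_k}{x_j-x_k}. \]
Next apply (a) to $g$ for the inclusion $J\setminus\{a\}\subset J$, and then (c) for $J\setminus\{a\}\subset J'$. This shows that $K_{J'}$ contains the sum over $\beta'$ on the right. Hence it contains $g^{(a)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{containment}]
A generator $\theta$ of $D_{\ii}$ is the determinant of the vectors $v_k$ for $k\in E$ and $(v_i-v_{i+1})/f_i$ for $i\in J$. Here $J$ is a set of indices from $\ii$, and $|E|+|J|=c$. We write $\theta\prod_{i\in J}f_i$ as a wedge product and group its factors by the blocks $\beta$ of $J$. Let $v_\beta$ be the wedge of the $v_k$ with $k\in\beta$, in increasing order. Up to sign, $\beta$ contributes
\[ \begin{cases}
0 & \text{if } |E\cap\beta|\ge2,\\
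v_\beta & \text{if } |E\cap\beta|=1,\\
\sum_{j\in\beta}(-1)^{\max\beta-j}\,v_{\beta\setminus j} & \text{if } E\cap\beta=\emptyset.
\end{cases} \]
We may assume that the first case does not occur. Split off the largest element of each block which misses $E$. Let $J'\subset J$ be the set of indices with the resulting blocks, and let $S$ be the complement of these largest elements. Then $|S|=|J|+|E|=c$, and Claim \ref{slide} applies to $(S,J')$. Multiplying the contributions gives
\[ \theta\prod_{i\in J}f_i=\pm\sum_{w\in W_J/W_{J'}}\sgn(w)\,w(\Delta(S))=\pm\Delta_J\,\partial^J_{J'}\Bigl(\frac{\Delta(S)}{\Delta_{J'}}\Bigr). \]
So $\theta\in I_{\ii}$ by Claim \ref{slide} and parts (c) and (b) of Lemma \ref{moves}.
\end{proof}

\subsection{Graded ranks}

In this section we assume Lemma \ref{mainlemma} and prove Theorem \ref{homtheorem}. Let $\Psi_{\ii}$ be the $c\times n$ matrix whose last column is $v_n$, and whose $i$th column for $i<n$ is $(v_i-v_{i+1})/f_i$ if $i\in\ii$ and $v_i-v_{i+1}$ otherwise. Its columns span the same module as (\ref{vectors}), so its maximal minors generate $D_{\ii}$. By (\ref{height}) we may apply (F4) to it.

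\begin{proof}[Proof of Theorem \ref{homtheorem}]
By (F4), the module $R/D_{\ii}$ has projective dimension at most $r+1$ over $R$, and hence over $R^W$. By (\ref{rotate}), (\ref{bend}) and Corollary \ref{reduction}, every Hom space in $\mHC^N$ has projective dimension at most $r+1$ over $R^W$. The rings $R^W\subset R$ are regular of the same dimension, and the depth of a graded module is the same over both. So the bound also holds over $R$, acting on either side.

Hom spaces are killed by $D_\emptyset$, whose zero set $Z_N$ has codimension $r+1$. They are therefore maximal Cohen-Macaulay over $R/D_\emptyset$, and their associated primes are generic points of $Z_N$. In particular they have no $\Bbbk$-torsion, so each graded piece is free over $\Bbbk$.

It follows that $\End(R)=R/D_\emptyset$ is reduced provided it is generically reduced. Take the component of $Z_N$ attached to a partition of $\{1,\ldots,n\}$ into $N$ parts, and let $E$ contain one element from each part. For $k\notin E$ let $k'\in E$ lie in the same part. At the generic point of the component, $\Delta(E\cup\{k\})$ is a unit times $x_k-x_{k'}$. These differences generate the prime ideal of the component, as required.

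It remains to find the graded ranks. By (\ref{isos}) and (\ref{rotate}), the assignment $b_{\ii}\mapsto\grk\Hom_{\mHC^N}(B_{\ii},R)$ defines a trace on $\mH$. By (\ref{bend}) and Corollary \ref{reduction}, it is enough to compare this trace with $\varepsilon_N$ on an increasing monomial $b_{\ii}$, of length $d$ say.

Put $q=t^2$. Let $\rho=(1,q,\ldots,q^N)$, and let $\sigma=(\sigma_1,\ldots,\sigma_n)$ have $\sigma_i=q^{-1}$ for $i\in\ii$ and $\sigma_i=1$ otherwise. The degree of the entry of $\Psi_{\ii}$ in row $j$ and column $i$ is recorded by $\rho_j\sigma_i$. Writing $\mathsf{h}_k$ for the complete symmetric polynomials, (F4) gives
\begin{align*}
(1-q)^n\grk R/D_{\ii}&=1-\rho_0\cdots\rho_N\sum_{k\ge0}(-1)^ke_{c+k}(\sigma)\,\mathsf{h}_k(\rho)\\
&=\sum_{m=0}^N\frac{\prod_{i}(1-\sigma_i\rho_m)}{\prod_{j\ne m}(1-\rho_m/\rho_j)}.
\end{align*}
The second equality follows by expanding the numerator. Indeed, by partial fractions, $\sum_m\rho_m^l/\prod_{j\ne m}(1-\rho_m/\rho_j)$ equals $1$ for $l=0$, and equals $(-1)^N\rho_0\cdots\rho_N\,\mathsf{h}_{l-c}(\rho)$ for $l>0$. Finally, $\mu_{\ii}$ has degree $d$, and
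\[ t^d\,\frac{\prod_i(1-\sigma_i\rho_m)}{(1-q)^n}=t^d\,\frac{(1-q^m)^{n-d}(1-q^{m-1})^d}{(1-q)^n}=t^{n(m-1)}[m]^{n-d}[m-1]^d. \]
This vanishes for $m=0$, since $d<n$. Comparing with (\ref{moy}) gives (\ref{epsN}).
\end{proof}

\begin{example}
For $N=2$ we find
\[ (1-t^2)\,\varepsilon_2=\frac{t^{n-1}}{(1-t^2)[2]}\langle\,\cdot\,\rangle_2-\frac{t^2}{1-t^2}\langle\,\cdot\,\rangle_1. \]
The right side is the trace $\varepsilon_{\mathrm{cat}}$ of \cite{El}. The factor $1-t^2$ accounts for the variable $e_1$, which is set to zero there.
\end{example}

\subsection{Weyl lines and matrix factorizations}\label{subsec-weyl}

We now return to the setting of \cite{El}. Let $\Bbbk$ be a field whose characteristic does not divide $2n$, and let $\bar R=R/e_1$. The category $\mTLC$ is the quotient of Soergel bimodules over $\bar R$ by the monoidal ideal generated by the objects $C_{\{i,i+1\}}$ \cite[Sections 3.1--3.3]{El}. The union of lines $Z$ is $Z_2\cap\{e_1=0\}$.

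\begin{cor}\label{tlc}
Let $\bar A=\bar R\ot_{\Bbbk[e_2,e_3]}\bar R$. The singular locus of $\bar A$ lies in $Z\times Z$, and $\mTLC$, with morphisms of all degrees, embeds fully faithfully in $\Dsg(\bar A)$.
\end{cor}

\begin{proof}
Identify $\bar R$ with the subring of $R$ generated by the $\bar x_k=x_k-e_1/n$. Then $R=\bar R[e_1]$ and $\Bbbk[e_1,e_2,e_3]=\Bbbk[e_1,e_2(\bar x),e_3(\bar x)]$, so $A_2=\bar A[e_1]$. The bimodules $B_{\ii}$ and $C_J$, their Hom spaces, the ideal $\mI_2$ and the spaces $\sHom$ are all obtained from their counterparts over $\bar R$ by the faithfully flat extension $\Bbbk\to\Bbbk[e_1]$. Now apply the full faithfulness of $\Phi$.
\end{proof}

The difficulty which Elias met with bimodules on $Z$ cannot be cured by a better choice of bimodules.

\begin{prop}\label{nogo}
Let $\Bbbk$ be a field and $N\ge2$. Each $B_i$ is nonzero in $\mHC^N$. However, it is killed by every monoidal functor from $\mHC^N$ to graded $\Bbbk[Z_N]$-bimodules which respects the grading and the $R$-bimodule structure on morphisms.
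\end{prop}

\begin{proof}
For the one-term sequence $i$, the ideal $D_i$ is generated in positive degrees, so $B_i\ne0$. The image of $B_i$ is a self-dual bimodule. It is therefore finitely generated and projective as a left module, and being graded it is free. Choose $S\ni i,i+1$ with $|S|=c$, and let $g=\Delta(S)/f_i$. By Claim \ref{slide}, and Lemma \ref{moves}(c) with $J'=J=\{i\}$, the polynomial $g$ kills the identity of $B_i$. Its degree is below that of the generators of $D_\emptyset$, so $g\ne0$ in $\Bbbk[Z_N]$. A free module killed by $g$ is zero.
\end{proof}

\begin{remark}
By a theorem of Orlov \cite{Or}, in the form given by Burke and Walker \cite[Theorem 1]{BW}, the category $\Dsg(A_N)$ is equivalent to the homotopy category of matrix factorizations of the section $\sum_ja_j\varphi_j$ of $\mathcal{O}(1)$ on $\PP^N\times\Spec P$. When $c!$ is invertible we may replace the $e_j$ by power sums, and the section becomes
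\[ \textstyle\sum_k\bigl(p(x_k)-p(y_k)\bigr),\qquad p(z)=a_1z+\cdots+a_{N+1}z^{N+1}. \]
Theorem \ref{maintheorem} thus identifies $\mHC^N$ with a full subcategory of matrix factorizations over the whole projective space of potentials $p$. The theory of \cite{KR} is built on the single potential $z^{N+1}$. In this picture (\ref{epsN}) has the shape of a localization formula on $\PP^N$, with the fixed point $z^{m+1}$ contributing the $\mathfrak{sl}_m$ trace. The negative term of $\varepsilon_{\mathrm{cat}}$ belongs to the potential $z^2$, which lies at infinity.
\end{remark}

\subsection{Proof of the main lemma}\label{subsec-proof}

Let $\ii$ be increasing. Put $B=P/(g_1,\ldots,g_n)$ and $D=D_{\ii}$, and let $K$ be the kernel of
\[ \pi\colon R=\Hom_A(B,R)\longrightarrow\sHom(B,R). \]
Proposition \ref{containment} and the existence of $\Phi$ give $D\subset I_{\ii}\subset K$. So it is enough to show that $\pi$ is surjective and that $K=D$.

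\emph{Step 1: a resolution.} Since $B$ is an $A$-module, we can write $\varphi_j=\sum_i\gamma_{ji}g_i$ with $\gamma_{ji}$ homogeneous. We have $x_k-y_k=u_k-u_{k-1}$, where $u_0=0$. Hence, modulo the square of the ideal $(u_1,\ldots,u_n)$ of the diagonal,
\[ \varphi_j\equiv\sum_{i<n}\Bigl(\frac{\partial e_j}{\partial x_i}-\frac{\partial e_j}{\partial x_{i+1}}\Bigr)u_i+\frac{\partial e_j}{\partial x_n}u_n. \]
On the diagonal $h_i=-f_i$ for $i\in\ii$. Comparing coefficients of $u_i$ and using (\ref{gradient}), we find that $(\gamma_{ji})|_{y=x}$ is $U\Psi_{\ii}$, up to the signs of its columns.

Let $F$ and $G$ be free $R$-modules with bases $\xi_i$ and $\tau_j$, of degrees $\deg g_i$ and $\deg\varphi_j$. Define $\psi\colon G\to F$ by $\tau_j\mapsto\sum_i\gamma_{ji}|_{y=x}\,\xi_i$. Its maximal minors generate $D$. By (F2), $\Tor^A(B,R)$ is the homology of $\Gamma G\ot\Lambda F$. This complex is the direct sum, over $m\ge0$, of the strands
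\[ L(m):\quad 0\to\Gamma^mG\to\Gamma^{m-1}G\ot F\to\cdots\to\Lambda^mF\to0, \]
in which $\Gamma^kG\ot\Lambda^{m-k}F$ has homological degree $m+k$.

\emph{Step 2: for $m\le r$, the $R$-module $\Tor^A_m(B,R)$ equals $\Lambda^m(\coker\psi)$ and is torsion-free.} At a prime not containing $D$, the map $\psi$ is split injective. There $L(m)$ is a resolution of the free module $\Lambda^m(\coker\psi)$. By (\ref{height}), the localization of $R$ at any other prime has depth greater than $r$. Suppose $m\le r$ and $L(m)$ has homology away from its right end. Localizing at a minimal prime of the support of this homology contradicts (F3). So $L(m)$ is a free resolution of $\Lambda^m(\coker\psi)$ of length $m$.

By the Auslander-Buchsbaum formula, an associated prime of this module has height at most $m$. Such a prime does not contain $D$, so the module is free there, and the prime is zero. Thus the module is torsion-free. Only the strands $L(m')$ with $m'\le m$ have terms in homological degree $m$, and those with $m'<m$ are exact there. This proves the assertion.

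\emph{Step 3: the exact sequence.} Koszul complexes are self-dual. So $\RHom_P(B,P)$ is $B[-n]$, generated in degree $-\sum\deg g_i$, and $\RHom_P(A,P)$ is $A[-c]$, generated in degree $-\sum\deg\varphi_j$. Since $\RHom_P(B,P)\cong\RHom_A(B,\RHom_P(A,P))$, the dual $B^*$ is $B[-r]$, generated in degree
\[ \delta=\sum_{j\le c}\deg\varphi_j-\sum_{i\le n}\deg g_i. \]
Now (\ref{buch}) gives an exact sequence of $R$-modules
\[ \sExt^{-1}(B,R)\to\Tor^A_r(B,R)\xrightarrow{\ \alpha\ }R\xrightarrow{\ \pi\ }\sHom(B,R)\to\Tor^A_{r-1}(B,R), \]
where $\alpha$ has degree $\delta$. By Proposition \ref{containment} for the empty sequence, $\Delta(\{1,\ldots,c\})$ kills the identity of $R$ in $\Dsg(A)$. So every $\sExt^i(B,R)$ is a torsion $R$-module, and by Step 2 the two outer maps are zero. Therefore $\pi$ is surjective, and $\alpha$ is an isomorphism from $\Lambda^r(\coker\psi)$ onto $K$.

\emph{Step 4: the kernel.} Wedging with $\psi(\tau_1)\wedge\cdots\wedge\psi(\tau_c)$ defines a second map
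\[ \alpha'\colon\Lambda^r(\coker\psi)\to\Lambda^nF\cong R. \]
It also has degree $\delta$, and its image is $D$. The source has rank one, so $\alpha'=\kappa\alpha$ for some $\kappa\ne0$ in the fraction field of $R$, homogeneous of degree $0$. Thus $\kappa K=D\subset K$. Since $R$ is integrally closed, $\kappa$ lies in $R$, and having degree $0$ it lies in $\Bbbk$. Finally $D\subset\kappa R$, and $D$ contains a Vandermonde determinant, whose coefficients are $\pm1$. So $\kappa$ is a unit and $K=D$. This proves Lemma \ref{mainlemma}. \qed

\section{Two-Sided Cells}\label{sec-cells}

From now on $\Bbbk=\C$.

\subsection{Cells and perfect bimodules}

We recall the standard facts \cite{Soe,KL,Ge}. The split Grothendieck ring of $\mHC$ is $\mH$. Up to shift, the indecomposables $B_w$ are indexed by $W$, and their classes $b_w$ form the Kazhdan-Lusztig basis. The bimodule $B_w$ is, up to shift, a summand of some $M\ot B_{w'}\ot M'$ if and only if $\sh(w)\trianglelefteq\sh(w')$. Our convention is that the identity has shape $(n)$.

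Setting $t=1$ and $b_i=1+s_i$ specializes $\mH$ to the group algebra of $W$. Let $E_\lambda$ be the Specht module of shape $\lambda$ tensored with the sign representation. After specialization,
\begin{equation}\label{cellideal}
\operatorname{span}\{b_w:\sh(w)\trianglelefteq\lambda\}=\bigoplus_{\lambda'\trianglelefteq\lambda}\End(E_{\lambda'})\subset\C W.
\end{equation}

\begin{cor}
The bimodule $B_w$ has finite projective dimension over $A_N$ if and only if $w$ has a decreasing subsequence of length $N+1$.
\end{cor}

\begin{proof}
By Theorem \ref{maintheorem}, $B_w$ is perfect exactly when its identity lies in $\mI_N$. As $B_w$ is indecomposable, this means that it is a summand of some $M\ot C_J\ot M'$, with $J$ a set of $N$ consecutive indices. The longest element of $W_J$ has shape $(n-N,1^N)$. The partitions dominated by this shape are those with more than $N$ rows. Now apply Schensted's theorem.
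\end{proof}

\subsection{Singular support}

Now let $N=n-1$, so that $A=R\ot_{R^W}R$. We recall the operators of Eisenbud \cite{Ei1}. Lift a free resolution of an $A$-module $M$ to a sequence of maps $\tilde d$ of free $P$-modules, and write $\tilde d^2=\sum_j\varphi_j\tilde a_j$. The $\tilde a_j$ induce commuting natural maps $a_j\colon M\to M[2]$ in the derived category, independent of the choices. They make $\Ext^*_A(M,M')$ a module over
\[ T=R^W[a_1,\ldots,a_n]. \]
Let $Y=\Spec R^W$. We identify $\Spec T$ with $T^*Y$ by letting $(a_j)$ stand for the covector $\sum_ja_j\,de_j$.

\begin{defn}
The \emph{singular support} $\Sing(M)\subset T^*Y$ is the support of the $T$-module $\Ext^*_A(M,M)$.
\end{defn}

This is the image in $T^*Y$ of the support studied in \cite{AB,AG,BW}. Let $\eta^\nu$ be the character of the representation of $W$ induced from the sign representation of the Young subgroup $S_\nu$. We evaluate it on $\mH$ by specializing as above.

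\begin{prop}\label{cycle}
Let $M$ and $M'$ be Soergel bimodules. Then $\Ext^*_A(M,M')$ vanishes in odd degrees, and it is a finitely generated Cohen-Macaulay $T$-module of dimension $n$, or zero. Its support cycle is
\[ \sum_\nu\eta^\nu\bigl(\omega([M'])[M]\bigr)\,[\Lambda_\nu]. \]
\end{prop}

We first show how the theorem follows.

\begin{proof}[Proof of Theorem \ref{celltheorem}]
By the proposition, $\Sing(B_w)$ is the union of those $\Lambda_\nu$ for which $\eta^\nu(\omega(b_w)b_w)\ne0$. On the real group algebra, $\omega$ is the adjoint with respect to any invariant inner product. So this number is nonzero exactly when $b_w$ acts by a nonzero operator on the induced representation. By Young's rule, the constituents of that representation are the $E_\lambda$ with $\nu\trianglelefteq\lambda$. By (\ref{cellideal}), $b_w$ is nonzero on $E_{\sh(w)}$, and it is zero on $E_\lambda$ unless $\lambda\trianglelefteq\sh(w)$. So the condition is $\nu\trianglelefteq\sh(w)$.
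\end{proof}

\begin{proof}[Proof of Proposition \ref{cycle}]
Tensoring with $B_i$ on either side makes sense for $P$-modules. It is exact, preserves free modules, and commutes with multiplication by each $\varphi_j$. Hence it commutes with the operators $a_j$, and the analogues of (\ref{rotate}) and (\ref{bend}) for $\Ext^*_A$ are $T$-linear. Evenness, finite generation and the Cohen-Macaulay property pass to sums and summands, and the cycle is additive in $M$ and $M'$. So by Corollary \ref{reduction} we may assume that $M=B_{\ii}$ with $\ii$ increasing, and that $M'=R$.

Define a polynomial of degree less than $n$ by
\[ Q(z)=\sum_{j=1}^na_j\sum_{l=0}^{j-1}(-z)^le_{j-1-l}\in T[z]. \]
Its coefficients are another system of coordinates on the fibers of $T^*Y$. By (\ref{gradient}), the covector $\sum_ja_j\,de_j$ pulls back to $\sum_kQ(x_k)\,dx_k$. Consider a point of $Y$ with distinct roots $z_1,\ldots,z_m$ of multiplicities $\nu$. On the locus of polynomials with these multiplicities, the covector restricts to $\sum_l\nu_lQ(z_l)\,dz_l$. So it is conormal to this locus exactly when $Q$ vanishes at every root. Thus the equations $Q(x_1)=\cdots=Q(x_n)=0$ cut out the preimage of $\bigcup_\nu\Lambda_\nu$ under the finite map $\Spec R[a]\to T^*Y$. This preimage has dimension $n$.

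We compute $\Ext^*_A(B_{\ii},R)$ with the resolution (F2), on which $a_j$ acts as $\partial/\partial\tau_j$. The result is the Koszul complex of $R[a]$ on the $n$ elements $\sum_ja_j\gamma_{ji}|_{y=x}$. By Step 1 of Section \ref{subsec-proof}, these generate the ideal
\[ \mathfrak{a}=\Bigl(Q(x_k)\ \ (1\le k\le n),\quad\frac{Q(x_i)-Q(x_{i+1})}{x_i-x_{i+1}}\ \ (i\in\ii)\Bigr). \]
It has height $n$, so the Koszul complex is acyclic and $\Ext^*_A(B_{\ii},R)=R[a]/\mathfrak{a}$. This is concentrated in even degrees, finite over $T$, and Cohen-Macaulay of dimension $n$. Its support lies in $\bigcup_\nu\Lambda_\nu$.

Take a general point of $\Lambda_\nu$. The points of $\Spec R[a]$ above it are the orderings $x$ of the roots, that is, the words of content $\nu$. The scheme $Q(x_1)=\cdots=Q(x_n)=0$ is smooth at these points. Indeed, for $\nu=(1^n)$ it is locally given by $Q=0$. For any other $\nu$ there are fewer than $n$ distinct roots, so a general $Q$ has a simple zero at each, and the implicit function theorem applies.

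If $x_i\ne x_{i+1}$, then the divided difference in $\mathfrak{a}$ is locally redundant. If $x_i=x_{i+1}$, its value is $Q'(x_i)\ne0$. So the multiplicity of $\Lambda_\nu$ is the number of words of content $\nu$ whose letters in positions $i$ and $i+1$ differ for all $i\in\ii$. By inclusion-exclusion this number is
\[ \sum_{J\subset\ii}(-1)^{|J|}\,\#\Bigl\{\text{words of content $\nu$ fixed by }\prod_{i\in J}s_i\Bigr\}=\eta^\nu\Bigl(\prod_{i\in\ii}(1+s_i)\Bigr)=\eta^\nu(b_{\ii}). \qedhere \]
\end{proof}

\medskip
\noindent\emph{Note on attribution.} The fact that the Vandermonde determinants generate the radical ideal of $Z_N$, reproved in the course of Theorem \ref{homtheorem}, is due over a field to Kleitman and Lov\'asz; see L. Lov\'asz, \emph{Stable sets and polynomials}, Discrete Math. 124 (1994).

\end{document}
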